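\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\al}{\alpha}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Closed syzygies and twisted cohomology]{Closed syzygies and the twisted cohomology of hypersurface complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

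\subjclass[2020]{Primary 32S55; Secondary 32S35, 32S22.}
\keywords{plane curve, Milnor fiber, local system, pole order filtration}

\begin{abstract}
Dimca and Sticlaru computed the Alexander polynomial of a reduced plane curve from its divergence-free Jacobian syzygies of low degree. We prove a formula of the same kind for the first cohomology of every rank one local system, unitary or not, on the complement of any projective hypersurface. It extends to all projectively unitary local systems, and it fails for an irreducible local system of rank two. For hypersurfaces with a singular locus of higher codimension, we determine the optimal page of the pole order spectral sequence in the corresponding formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix a reduced hypersurface $V:f=0$ of degree $d$ in $\PP^n$, $n\ge2$, with irreducible components $V_j:f_j=0$ of degrees $d_j$, for $j=1,\dots,r$. We write $U=\PP^n\setminus V$, and $F:f=1$ for the Milnor fiber in $\C^{n+1}$. Let $\Omega^p_q$ be the space of polynomial $p$-forms of degree $q$ on $\C^{n+1}$, where $\deg x_j=\deg \dd x_j=1$. The pole order spectral sequence $E_*(f)$ starts from the cohomology of the Koszul complex $K_f^*=(\Omega^*,\dd f\wedge)$ and converges to the monodromy eigenspaces $H^*(F,\C)_\lambda$, see \cite{D1}, \cite{DS}.

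Suppose for a moment that $n=2$ and $\lambda=\exp(-2\pi ik/d)$ with $0<k<d$. Dimca and Sticlaru proved in \cite[Theorem 1.2]{DSt1} that $\dim H^1(F,\C)_\lambda$ lies between the maximum and the sum of the dimensions of $E_2^{1,0}(f)_k$ and $E_2^{1,0}(f)_{d-k}$. In \cite[Corollary 2.4]{DSt2} they obtained the equality
\begin{equation}\label{known}
\dim H^1(F,\C)_\lambda=\dim E_2^{1,0}(f)_k+\dim E_2^{1,0}(f)_{d-k}.
\end{equation}
This holds for arbitrary singularities, although $E_*(f)$ degenerates at $E_2$ exactly when they are all weighted homogeneous \cite{DS}, \cite{Sa}.

Formula \eqref{known} concerns finitely many rank one local systems on $U$, those with the same monodromy about all the $V_j$. The other ones have been studied through ideals of quasiadjunction, which depend on a resolution of the singularities \cite{L}, and through logarithmic comparison theorems, under weighted homogeneity assumptions \cite{BS}. Our first goal is to extend \eqref{known} to all of them.

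Order $\C$ lexicographically: $u\prec v$ if $\operatorname{Re}u<\operatorname{Re}v$, or if the real parts agree and $\operatorname{Im}u<\operatorname{Im}v$. The monodromy of a rank one local system $L$ about $V_j$ can be written uniquely as $\exp(2\pi i\al_j)$ with $0\prec\al_j\preceq1$. We call $\al=(\al_1,\dots,\al_r)$ the \emph{exponents} of $L$. The number $|\al|=\sum d_j\al_j$ is then an integer in $[1,d]$. For any $\al\in\C^r$ with $|\al|\in\Z$, put
$$\theta_\al=\sum_{j=1}^r\al_j\frac{\dd f_j}{f_j},\qquad Z(\al)=\{\omega\in\Omega^2_{|\al|}\ :\ \dd\omega=0,\ \theta_\al\wedge\omega=0\}.$$
Our main result is the following.

\begin{thm}\label{thmA}
Let $V\subset\PP^n$ be any reduced hypersurface and $L$ any rank one local system on $U$, with exponents $\al$. Set $\al'=(1-\al_1,\dots,1-\al_r)$. Then
$$\dim H^1(U,L)=\dim Z(\al)+\dim Z(\al').$$
\end{thm}

If $n=2$ and all the $\al_j$ equal $k/d$, then $Z(\al)=E_2^{1,0}(f)_k$ and we recover \eqref{known}. For fixed $|\al|$, the space $Z(\al)$ is the kernel of an explicit matrix whose entries are affine linear in $\al$. So all the characteristic varieties $\{L:\dim H^1(U,L)\ge m\}$, with their translated, isolated and coordinate components, are given by rank conditions involving forms of degree at most $d$. No information on the singular points is needed.

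Here are two consequences. We write $AR(f)_q$ for the space of syzygies of degree $q$ among the partial derivatives of $f$.

\begin{cor}\label{corA}
\begin{enumerate}
\item Let $g=f_1^{m_1}\cdots f_r^{m_r}$, with all $m_j\ge1$, have degree $e$. The multiplicity of $\exp(-2\pi ik/e)$ as a monodromy eigenvalue on $H^1(\{g=1\},\C)$ is $\dim Z(\al)+\dim Z(\al')$, where $\al_j\in(0,1]$ is congruent to $km_j/e$ modulo $\Z$.
\item Let $n=2$, and let $L$ have exponents $\al_j\ne1$ and $|\al|=k$. Then
$$\dim H^1(U,L)\le\dim AR(f)_{k-2}+\dim AR(f)_{d-k-2}.$$
\end{enumerate}
\end{cor}

Theorem \ref{thmA} is the rank one case of the next result. A local system of rank $m$ is \emph{projectively unitary} if its monodromy group is conjugate to a subgroup of $\C^*\cdot U(m)$. We denote by $\ZZ(L)$, resp. $\ZZ'(L)$, the space of closed holomorphic $L$-valued $1$-forms on $U$ with poles of order $\preceq1$, resp. $\prec1$, at the smooth points of $V$, see Definition \ref{defZ}.

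\begin{thm}\label{thmB}
For every projectively unitary local system $L$ on $U$, the natural map $\ZZ(L)\to H^1(U,L)$ is injective and
$$\dim H^1(U,L)=\dim\ZZ(L)+\dim\ZZ'(L^\vee).$$
\end{thm}

The hypothesis on $L$ cannot be dropped, even for irreducible local systems of rank two on the complement of six lines, see Proposition \ref{proprank2}.

Our second goal is to decide whether the $E_2$-terms keep their role when the singular locus is smaller. Assume that it has codimension at least $c$ in $\PP^n$, where $2\le c\le n$. The first reduced cohomology group of $F$ which can be nonzero is then $H^{c-1}(F,\C)$, and we put $m(\lambda)=\dim H^{c-1}(F,\C)_\lambda$. For $c\ge3$ the hypersurface is irreducible, so these eigenspaces account for all the rank one local systems. Set
$$H^c_f=\frac{\{\omega\in\Omega^c:\ \dd\omega=0,\ \dd f\wedge\omega=0\}}{\dd f\wedge\dd\Omega^{c-2}},\qquad \epsilon_s(q)=\dim E_s^{c-1-t,t}(f)_k,$$
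where $q=td+k$ and $1\le k\le d$.

\begin{thm}\label{thmC}
With this notation, let $q\in\Z$ and $\lambda=\exp(-2\pi iq/d)$.
\begin{enumerate}
\item One has $m(\lambda)=\dim H^c_{f,q}+\dim H^c_{f,(c-1)d-q}$.
\item For $s\ge\lceil c/2\rceil+1$ one has, with congruences taken modulo $d$,
$$m(\lambda)=\sum_{p\equiv q,\ 0<p\le cd/2}\epsilon_s(p)+\sum_{p\equiv-q,\ 0<p<cd/2}\epsilon_s(p).$$
\item The bound on $s$ is optimal. Whenever $3\le c\le n$ and $d\ge2c+2$, there are such a hypersurface and an integer $q\in(0,cd/2]$ with $m(\lambda)=0$ and $\epsilon_s(q)\ne0$ for all $s\le\lceil c/2\rceil$.
\end{enumerate}
\end{thm}

Thus the $E_2$-terms in the lower half of the degrees can signal false eigenvalues already for a surface in $\PP^3$ with one singular point. Claims (1) and (2) follow quickly from ideas in \cite{DS}, \cite{DSt2}, \cite{BS}; the main point is (3).

The use of a generic linear section, combined with the strictness of the Hodge filtration, comes from \cite[Proposition 2.2]{DSt2}, see also \cite{Sa}. It settles the unitary case of Theorem \ref{thmB}. For the remaining case we vary the connection by a logarithmic $1$-form, as in \cite{Ar} and \cite{D2}, and we use a conjugation argument in the spirit of \cite{Be}. We obtain no formula for the cohomology groups beyond the first possibly nonzero one. In fact, Proposition \ref{propstrict} shows that the method of generic sections breaks down there, which answers the question in \cite[Remark 2.3 (ii)]{DSt2} in the negative.

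\section{Logarithmic complexes, generic lines, and twisted cohomology}

Let $L$ be a complex local system on $U$ whose monodromy about each $V_j$ is semisimple. Near a smooth point of $V$, choose an equation $y$ of $V$ and a basis $e_\nu$ of multivalued flat sections such that the monodromy multiplies $e_\nu$ by $\exp(2\pi ia_\nu)$. We consider forms
\begin{equation}\label{shape}
\eta=\sum_\nu y^{-a_\nu}\eta_\nu\otimes e_\nu,\qquad\text{with $\eta_\nu$ a $1$-form holomorphic across $V$.}
\end{equation}

\begin{definition}\label{defZ}
Let $A(L)$ be the space of holomorphic $L$-valued $1$-forms on $U$ which have the shape \eqref{shape}, with $0\prec a_\nu\preceq1$, near every smooth point of $V$. Define $A'(L)\subset A(L)$ in the same way, using $0\preceq a_\nu\prec1$. The closed forms in these two spaces make up $\ZZ(L)$ and $\ZZ'(L)$ respectively.
\end{definition}

Let $X\to\PP^n$ be an embedded resolution of $V$ which is an isomorphism outside the singular locus. Let $D=X\setminus U$, a divisor with simple normal crossings, and let $\iota:U\to X$ be the inclusion. A generic line $\ell$ meets $V$ transversally at smooth points, so we may view it as a curve in $X$. Put $\ell^*=\ell\cap U$. By Zariski's theorem $\pi_1(\ell^*)\to\pi_1(U)$ is onto, and hence
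\begin{equation}\label{res}
H^1(U,L)\to H^1(\ell^*,L)\quad\text{is injective for every }L.
\end{equation}
A $1$-form on $U$ which restricts to zero on all generic lines is zero, since their tangent vectors are dense in the tangent bundle.

We use the following results of Deligne \cite[II.6.10]{De} and Timmerscheidt \cite{T}.

\begin{thm}\label{thmDT}
\begin{enumerate}
\item Let $\E$ be a vector bundle on $X$ with an integrable connection $\nabla$, logarithmic along $D$. If no eigenvalue of a residue is a positive integer, then the complex $(\Omega_X^*(\log D)\otimes\E,\nabla)$ computes $H^*(U,\ker\nabla|_U)$.
\item Let $M$ be a unitary local system on $U$ and $\E$ its canonical extension, whose residues have eigenvalues in $[0,1)$. The spectral sequence
$$E_1^{p,q}=H^q(X,\Omega^p_X(\log D)\otimes\E)\Rightarrow H^{p+q}(U,M)$$
degenerates at $E_1$. Let $F$ be the filtration on its limit, and let $W_{p+m}H^p(U,M)$ be the image of $\mathbb H^p(X,\tau_{\le m}R\iota_*M)$. These filtrations define a real mixed Hodge structure on $H^p(U,M)\oplus H^p(U,M^\vee)$, where $M^\vee=\overline M$ and conjugation exchanges the two summands.
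\end{enumerate}
\end{thm}

The same statements hold on $\ell$. Restriction to $\ell$ preserves both filtrations, so it is a morphism of mixed Hodge structures and is strict for both. Near a smooth point of $V$, the bundle $\E$ in (2) has the frame $y^{1-a_\nu}e_\nu$ with $a_\nu\in(0,1]$. Therefore the global sections of $\Omega^1_X(\log D)\otimes\E$ lie in $A(M)$, and any form in $A(M)$ restricts to a section of $\Omega^1_\ell(\log D)\otimes\E|_\ell$.

\begin{prop}\label{propunit}
Let $M$ be unitary, with canonical extension $\E$.
\begin{enumerate}
\item $\ZZ(M)=H^0(X,\Omega^1_X(\log D)\otimes\E)=F^1H^1(U,M)$.
\item $\ZZ'(M)=F^1H^1(U,M)\cap W_1H^1(U,M)$.
\item $H^1(U,M)=\ZZ(M)\oplus\overline{\ZZ'(M^\vee)}$.
\item The restriction $H^1(X,\E)\to H^1(\ell,\E|_\ell)$ is injective.
\end{enumerate}
\end{prop}

\proof
By the degeneration, global logarithmic $1$-forms are closed and are identified with their classes, which fill up $F^1$. This is true on $X$ and on $\ell$. Let $\eta\in\ZZ(M)$. Its restriction to $\ell$ is logarithmic, so it has its class in $F^1$. By \eqref{res} and strictness, $[\eta]=[\eta_0]$ for a logarithmic form $\eta_0$ on $X$. On every generic line, $\eta-\eta_0$ is a logarithmic form with zero class, hence it vanishes. So $\eta=\eta_0$, which proves (1).

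By \eqref{res} and strictness again, $[\eta]\in W_1$ if and only if $[\eta|_\ell]\in W_1$ for all generic lines $\ell$. This says that $\eta|_\ell$ is exact on a punctured disc around each point of $\ell\cap V$. A form $y^{-a}h(y)\dd y\otimes e$, with $a\in(0,1]$ and $h$ holomorphic, is exact there unless $a=1$ and $h(0)\ne0$. Hence $[\eta]\in W_1$ if and only if $y$ divides $\eta_\nu$ whenever $a_\nu=1$. This proves (2).

On $H^1$ we have $W_0=0$, $F^0=H^1$ and $F^2=0$, so the only Hodge types are $(1,0)$, $(0,1)$ and $(1,1)$. Thus $H^1=F^1\oplus(\overline{F^1}\cap W_1)$, which is (3). Finally, the map in (4) is obtained by applying the exact functor $Gr_F^0$ to \eqref{res}.
\endproof

\subsection{Proof of Theorem \ref{thmB}}

By Proposition \ref{propunit}, we may assume that $L$ is not unitary. Write $L=M_0\otimes\chi$, where $\chi=|\det L|^{1/\operatorname{rk}L}$ is a positive character and $M_0$ is unitary. Let $\exp(-2\pi b_j)$, $b_j\in\R$, be the value of $\chi$ on a meridian of $V_j$. Then $b\ne0$ and $\sum d_jb_j=0$. So $\theta=\theta_b$ is a closed $1$-form on $U$, logarithmic along $D$, with real residues. Moreover, $\theta+\overline\theta$ is the differential of the function $\sum b_j\log|f_j|^2$ on $U$, so that
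\begin{equation}\label{conj}
[\overline\theta]=-[\theta]\quad\text{in }H^1(U,\C).
\end{equation}
For $\tau\in\C$, let $M_\tau$ be the local system defined by the connection $\nabla_\tau=\nabla_0-\tau\theta$ on the fixed bundle $M_0\otimes\OO_U$. Its sections are those of $M_0$ multiplied by $f^{\tau b}=\prod f_j^{\tau b_j}$. Hence $M_\tau$ is unitary for real $\tau$, and $L=M_i$, where $i=\sqrt{-1}$.

\medskip\noindent\emph{Step 1: a lower bound.}
Let $e$ be a flat section of $M_0$ with eigenvalue $\exp(2\pi ia)$ about $V_j$. Choose $a\in[0,1)$ if $b_j>0$, and $a\in(0,1]$ if $b_j\le0$. Take $\tau_0>0$ so small that $a+\tau_0b_j\in(0,1)$ for all such $a$ and all $j$ with $b_j\ne0$. Put $T=(0,\tau_0]\cup\{i\}$. By the definition of the lexicographic order,
$$0\prec a+\tau b_j\preceq1\quad\text{and}\quad 0\preceq1-a-\tau b_j\prec1\qquad\text{for all }\tau\in T.$$
Up to holomorphic units, the section $y^{-a-\tau b_j}f^{\tau b}e$ equals $y^{-a}e$, and the section $y^{-(1-a-\tau b_j)}f^{-\tau b}e^\vee$ equals $y^{a-1}e^\vee$. So $A(M_\tau)$ and $A'(M_\tau^\vee)$ do not depend on $\tau\in T$. The same is then true for
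$$K=\{\eta\in\ZZ(M_\tau):\theta\wedge\eta=0\},\qquad K'=\{\eta\in\ZZ'(M^\vee_\tau):\theta\wedge\eta=0\}.$$
By Proposition \ref{propunit} (3), the inequality
\begin{equation}\label{lower}
\dim H^1(U,M_\tau)\ge\dim K+\dim K'
\end{equation}
holds for $\tau\in(0,\tau_0]$. Now $H^*(U,M_\tau)$ is computed by a finite cellular complex whose matrices are holomorphic in $\tau$. Hence \eqref{lower} defines a closed analytic subset of $\C$. This subset contains an interval, so \eqref{lower} holds for all $\tau$, in particular for $\tau=i$.

\medskip\noindent\emph{Step 2: an exact sequence.}
Let $\E$ be the canonical extension of the unitary local system $M=M_{\tau_0}$. If $b_j\ne0$, then $1$ is not an eigenvalue of $M$ about $V_j$. So $M$ has no nonzero section on $U$ or on $\ell^*$, and the degeneration gives
\begin{equation}\label{H0}
H^0(X,\E)=H^0(\ell,\E|_\ell)=0.
\end{equation}
The connection $\nabla_i=\nabla_{\tau_0}+(\tau_0-i)\theta$ is logarithmic on $\E$. Since $\theta$ has real residues, each eigenvalue of a residue of $\nabla_i$ either lies in $[0,1)$ or is not real. By Theorem \ref{thmDT} (1) we get a spectral sequence
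$$H^q(X,\Omega_X^p(\log D)\otimes\E)\Rightarrow H^{p+q}(U,L),$$
and a similar one on $\ell$. As $\nabla_{\tau_0}$ induces zero on these groups, the first differential is $(\tau_0-i)\theta\wedge$. Using \eqref{H0} and Proposition \ref{propunit} (1), we obtain an exact sequence
\begin{equation}\label{exact}
0\to K\to H^1(U,L)\xrightarrow{\ u\ }N,
\end{equation}
where $N$ is the kernel of $\theta\wedge:H^1(X,\E)\to H^1(X,\Omega_X^1(\log D)\otimes\E)$.

\medskip\noindent\emph{Step 3: an upper bound.}
By Proposition \ref{propunit} (3), an element of $H^1(X,\E)=Gr_F^0H^1(U,M)$ is the class of $\overline\eta$ for a unique $\eta\in\ZZ'(M^\vee)$. Assume that it belongs to $N$. This means that $v=[\theta]\cup[\overline\eta]$ lies in $F^2H^2(U,M)$. By \eqref{conj}, we have $\overline v=-[\theta\wedge\eta]$. This class lies in $F^2$, because $\theta\wedge\eta$ is a logarithmic $2$-form on $X$. It also lies in $W_3$, because $[\eta]\in W_1$ and the cup product maps $\tau_{\le1}R\iota_*\C\otimes\tau_{\le0}R\iota_*M^\vee$ to $\tau_{\le1}R\iota_*M^\vee$.

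In any mixed Hodge structure $F^2\cap\overline{F^2}\cap W_3=0$. Hence $v=0$. By the degeneration, the logarithmic form $\theta\wedge\eta$ is itself zero, that is, $\eta\in K'$. Thus $\dim N\le\dim K'$. Together with \eqref{lower} and \eqref{exact}, this yields
$$\dim H^1(U,L)=\dim K+\dim K'.$$

\medskip\noindent\emph{Step 4: there are no other closed forms.}
Let $\eta\in\ZZ(L)$. As $A(L)=A(M)$, the form $\eta|_\ell$ is a section of $\Omega_\ell^1(\log D)\otimes\E|_\ell$. So $u([\eta])$ restricts to zero in $H^1(\ell,\E|_\ell)$, and $u([\eta])=0$ by Proposition \ref{propunit} (4). Hence $[\eta]=[\eta_0]$ with $\eta_0\in K$. By \eqref{H0}, the sections of $\Omega_\ell^1(\log D)\otimes\E|_\ell$ inject into $H^1(\ell^*,L)$. So $\eta-\eta_0$ vanishes on all generic lines, and $\eta=\eta_0$.

This shows that $\ZZ(L)=K$, which injects into $H^1(U,L)$ by \eqref{exact}. The same result applied to $L^\vee$, for which $\theta$ becomes $-\theta$, shows that $\theta\wedge\eta=0$ for all $\eta\in\ZZ(L^\vee)$. Since $\ZZ'(L^\vee)\subset\ZZ(L^\vee)$, we get $\ZZ'(L^\vee)=K'$. Theorem \ref{thmB} follows. \qed

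\section{Closed syzygies and rank one local systems}

\subsection{Proof of Theorem \ref{thmA}}

Let $k=|\al|$, and let $\Delta$ be the contraction with the Euler vector field. The local system $L$ is spanned by the multivalued section $f^\al=\prod f_j^{\al_j}$ of $\OO_U(k)$. An $L$-valued holomorphic $1$-form can thus be written $f^{-\al}\eta\otimes f^\al$, where $\eta$ is a holomorphic $1$-form on $\C^{n+1}\setminus\{f=0\}$, homogeneous of degree $k$, with $\Delta\eta=0$. It lies in $A(L)$ exactly when $\eta$ extends across the smooth points of $f=0$. By Hartogs' theorem, this means that $\eta$ is polynomial. Therefore
$$\ZZ(L)=\{\eta\in\Omega^1_k:\ \Delta\eta=0,\ \dd\eta=\theta_\al\wedge\eta\}.$$
For $\eta$ in this space, $\dd\eta\in Z(\al)$ and $\Delta\dd\eta=k\eta$. Conversely, let $\omega\in Z(\al)$ and $\eta=\Delta\omega/k$. Then $\Delta\eta=0$, $\dd\eta=\omega$, and
$$0=\Delta(\theta_\al\wedge\omega)=k(\omega-\theta_\al\wedge\eta).$$
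So $\dd:\ZZ(L)\to Z(\al)$ is an isomorphism.

The dual $L^\vee$ is spanned by $f^{\al'}$, and $0\preceq\al'_j\prec1$. The same argument gives $\ZZ'(L^\vee)\simeq Z(\al')$ if $k<d$. If $k=d$, both spaces are zero, since $\Omega^1_0=\Omega^2_0=0$. Every rank one local system is projectively unitary, so Theorem \ref{thmB} applies. \qed

\subsection{Proof of Corollary \ref{corA}}

The map $\{g=1\}\to U$ is a cyclic covering of degree $e$. The eigenspace in (1) is $H^1(U,L)$ or its complex conjugate, where $L$ has monodromy $\exp(2\pi ikm_j/e)$ about $V_j$. This gives (1).

For $n=2$, contraction with the volume form identifies $Z(\al)$ with the space of divergence-free vector fields $\rho$, with coefficients of degree $k-2$, such that $\sum\al_j\rho(f_j)/f_j=0$. As no $\al_j$ is zero, each $f_j$ divides $\rho(f_j)$. So $\rho(f)=hf$ for a polynomial $h$. Subtracting $h/d$ times the Euler field from $\rho$ gives an element of $AR(f)_{k-2}$. This map is injective, since $\Delta\theta_\al=k\ne0$. Under the assumption in (2) the same applies to $\al'$, and the claim follows. \qed

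\begin{ex}
Let $f=xz(xz-y^2)$ and $\rho=x\partial_x-z\partial_z$. If $\frac12\preceq s\preceq1$ and $\al=(s,s,\frac32-s)$, then $\rho\in Z(\al)$. If $0\prec s\prec\frac12$ and $\al=(s,s,\frac12-s)$, then $\rho\in Z(\al')$. Hence $H^1(U,L)\ne0$ for all the local systems with monodromy $(t,t,-t^{-1})$, $t\in\C^*$. One syzygy thus detects a whole translated subtorus in the characteristic variety, and each term in Theorem \ref{thmA} sees one half of it.
\end{ex}

\section{The optimal page for isolated singularities, and beyond}

We recall the construction of $E_*(f)$ from \cite[Section 4]{DS} and \cite[Section 2]{DSt2}. The Gauss-Manin complex is $C_f^*=\Omega^*[\partial]$, with $\deg\partial=-d$ and differential
$$\delta(\omega\partial^l)=\dd\omega\,\partial^l-\dd f\wedge\omega\,\partial^{l+1}.$$
Let $p\ge1$, $1\le k\le d$ and $\lambda=\exp(-2\pi ik/d)$. Then $H^{p+1}(C_f^*)_k=H^p(F,\C)_\lambda$. The classes of the cocycles of order at most $t$ in $\partial$ form the piece $P^{p-t}$ of the pole order filtration, which contains the piece $F^{p-t}$ of the Hodge filtration. The spectral sequence of this filtration has
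$$E_1^{p-t,t}(f)_k=H^{p+1}(K_f^*)_{td+k},\qquad E_\infty^{p-t,t}(f)_k=Gr_P^{p-t}H^p(F,\C)_\lambda.$$
Under the hypothesis of Theorem \ref{thmC}, the Jacobian ideal has height at least $c$. Hence
\begin{equation}\label{koszul}
H^p(K_f^*)=0\quad\text{for }p<c.
\end{equation}
The next lemma is known in the language of Brieskorn modules, see \cite[Introduction and (1.2.5)]{BS}. We include a direct proof.

\begin{lem}\label{lemB}
For $t\ge0$, the map $\omega\mapsto[\omega\partial^t]$ is an isomorphism from $H^c_{f,td+k}$ onto $P^{c-1-t}H^{c-1}(F,\C)_\lambda$.
\end{lem}

\proof
The map is well defined, since $\dd f\wedge\dd\xi\,\partial^t=-\delta(\dd f\wedge\xi\,\partial^t)$. Take a cocycle of order at most $t$, with lowest term $\omega_l\partial^l$. Then $\omega_l$ is closed, so $\omega_l=\dd\xi$. If $l<t$, subtracting $\delta(\xi\partial^l)$ removes this term and keeps the order at most $t$. Repeating this proves the surjectivity.

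Assume now that $\omega\partial^t=\delta\eta$. If the top term $\eta_l\partial^l$ of $\eta$ has $l>t$, then $\dd f\wedge\eta_l=0$. By \eqref{koszul} we have $\eta_l=\dd f\wedge\xi$, and adding $\delta(\xi\partial^{l-1})$ to $\eta$ removes this term. The terms of order less than $t$ are then removed as above. We are left with $\eta=\eta_t\partial^t$, where again $\eta_t=\dd f\wedge\xi$. So $\omega=-\dd f\wedge\dd\xi$.
\endproof

\subsection{Proof of Theorem \ref{thmC} (1) and (2)}

We argue as in \cite[Proposition 2.2]{DSt2}. The restriction of $f$ to a generic linear subspace $\C^c$ has an isolated singularity. Let $F'$ be its Milnor fiber. The map $H^{c-1}(F,\C)\to H^{c-1}(F',\C)$ is injective by the Lefschetz theorem. It preserves $P$, and it is a morphism of mixed Hodge structures. On the target, $P$ is the Hodge filtration, the part with eigenvalues $\ne1$ is pure of weight $c-1$, and the invariant part is pure of weight $c$, see \cite{St}. By strictness and the inclusions $F^p\subset P^p$, these three properties hold on $H^{c-1}(F,\C)$ as well. Hence
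$$\epsilon_\infty(td+k)=\dim Gr_F^{c-1-t}H^{c-1}(F,\C)_\lambda.$$
By Hodge symmetry, this equals $\dim Gr_F^tH^{c-1}(F,\C)_{\overline\lambda}$ if $k<d$, and it equals $\dim Gr_F^{t+1}H^{c-1}(F,\C)_1$ if $k=d$. In both cases we get
\begin{equation}\label{sym}
\epsilon_\infty(p)=\epsilon_\infty(cd-p)\quad\text{for all }p\in\Z.
\end{equation}
Now $m(\lambda)=\sum_{p\equiv q}\epsilon_\infty(p)$. By Lemma \ref{lemB}, the terms with $p\le q$ add up to $\dim H^c_{f,q}$; for $q\le0$ both sides vanish. By \eqref{sym} and the same lemma, the terms with $p\ge q+d$ add up to $\dim H^c_{f,(c-1)d-q}$. This proves (1).

Applying \eqref{sym} to the terms with $p>cd/2$ gives (2) for $s=\infty$. By \eqref{koszul}, no nonzero differential ends at $E_s^{c-1-t,t}(f)_k$. The differential $d_s$ starting there takes values in a subquotient of $\Omega^{c+1}_{(t-s+1)d+k}$, which is zero for $s\ge t+2$. Since $td+k\le cd/2$ implies $t+2\le\lceil c/2\rceil+1$, we obtain (2). \qed

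\begin{prop}\label{proppage}
Let $2\le s<n$ and $d\ge n+1$. Let $b_1,\dots,b_s\ge2$ be integers with sum $d-1$, and set
$$f=x_0x_1^{b_1}\cdots x_s^{b_s}+x_1^d+\dots+x_n^d.$$
Then $V$ has exactly one singular point, $H^{n-1}(F,\C)_\lambda=0$ for all $\lambda\ne1$, and the differential
$$d_s:E_s^{n-s,s-1}(f)_{n+1}\to E_s^{n,0}(f)_{n+1}$$
is not zero.
\end{prop}

\proof
At a singular point $\partial f/\partial x_0=0$, so one of $x_1,\dots,x_s$ vanishes. As $b_j\ge2$, all the derivatives of the first monomial then vanish. Hence the only singular point is $(1:0:\dots:0)$.

Let $\lambda\ne1$. The open subset $x_1\cdots x_s\ne0$ of $F$ is isomorphic to $(\C^*)^s\times\C^{n-s}$. The monodromy acts on it by a homothety, hence trivially on its cohomology with compact supports. Its complement is $\C\times Y$, where $Y=Y_1\cup\dots\cup Y_s$ and $Y_j\subset\C^n$ is given by $x_j=0$, $x_1^d+\dots+x_n^d=1$. An intersection of $m$ of the $Y_j$ is an affine Fermat hypersurface of dimension $n-1-m$. The $\lambda$-part of its cohomology with compact supports is concentrated in degree $n-1-m$. By the Mayer--Vietoris spectral sequence, $H^*_c(Y,\C)_\lambda$ is concentrated in degree $n-2$. So $H_c^{n+1}(F,\C)_\lambda=H_c^{n-1}(Y,\C)_\lambda=0$, and Poincar\'e duality gives the second claim.

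The space $E_1^{n,0}(f)_{n+1}$ is spanned by $\omega_0=\dd x_0\wedge\dots\wedge\dd x_n$. The class of $\omega_0$ is zero in $E_{m+1}$ if and only if $\omega_0=\delta\eta$ for some $\eta$ of degree $n+1$ and of order at most $m-1$ in $\partial$. We must show that the least possible order of $\eta$ is $s-1$.

Let $\ee_0,\dots,\ee_n$ be the standard basis of $\Z^{n+1}$. Put $\one=(1,\dots,1)$ and $b=(1,b_1,\dots,b_s,0,\dots,0)$. We say that $v\in\Z^{n+1}$ has level $l$ if $\sum v_j=n+1+ld$, and we then write $[v]=x^{v-\one}\omega_0\partial^l$. The $n$-cochains of degree $n+1$ are spanned by the contractions of the $[v]$ with $x_j\partial/\partial x_j$, where $v_j\ge0$ and the other coordinates of $v$ are at least $1$. Their images under $\delta$ are
$$R_0(v)=v_0[v]-[v+b],\qquad R_j(v)=v_j[v]-b_j[v+b]-d\,[v+d\ee_j]\quad(j\ge1).$$

If $v_0=1$, then $R_j(v)-b_jR_0(v)=(v_j-b_j)[v]-d\,[v+d\ee_j]$. Use this for $j=1,\dots,s$ in turn, starting from $v=\one$. Since $b_j\ne1$, we find that $\omega_0=[\one]$ is a multiple of $[w]$ modulo relations of level at most $s-1$, where $w=\one+d(\ee_1+\dots+\ee_s)$. But $[w]=-R_0(w-b)$, and $w-b$ has level $s-1$. So order $s-1$ is possible.

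To exclude smaller orders, put $\gamma_j=(1-b_j)/d\notin\Z$ for $1\le j\le n$. Let $\Lambda$ be the set of vectors
$$v=\one+a_0b+d(a_1\ee_1+\dots+a_n\ee_n),\qquad a_0,\dots,a_n\in\Z.$$
The $a_j$ are determined by $v$, and their sum is the level of $v$. For $v_0\ge1$, define
$$\phi(v)=a_0!\prod_{j=1}^n\Gamma(\gamma_j+a_j)\ \text{ if }v\in\Lambda,\qquad\phi(v)=0\ \text{ otherwise.}$$
Then $\phi(v+b)=v_0\phi(v)$ and $d\,\phi(v+d\ee_j)=(v_j-b_jv_0)\phi(v)$ for $j\ge1$. So the linear form $[v]\mapsto\phi(v)$ vanishes on all the relations, except for the $R_0(v)$ with $v\in\Lambda$ and $v_0=0$. For such a relation, $a_0=-1$ and $v_j=1-b_j+da_j\ge1$ for $j\ge1$. This forces $a_j\ge1$ for $1\le j\le s$ and $a_j\ge0$ for $j>s$, so the level is at least $s-1$. Since $\phi(\one)\ne0$, the form $\omega_0$ is not a combination of relations of level at most $s-2$.
\endproof

\subsection{Proof of Theorem \ref{thmC} (3)}

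Assume first that $c=n$. Apply Proposition \ref{proppage} with $s=\lceil n/2\rceil$, and let $q=(s-1)d+n+1$. As $n+1\le d/2$, we have $\lambda\ne1$ and $q\le(2s-1)d/2\le nd/2$. Thus $m(\lambda)=0$, whereas $\epsilon_1(q)\ge\dots\ge\epsilon_s(q)>0$.

If $c<n$, take the cone over this example in $\PP^c$. Its singular locus has codimension $c$, and the cohomology of the Milnor fiber does not change. Pull-back and restriction of forms make the spectral sequence of the example a direct summand in that of the cone. So the cone has the required properties. \qed

\section{Further examples}

\subsection{A local system of rank two}

Consider the arrangement
$$V:\ xyz(x-z)(y-z)(x-y)=0$$
and work in the chart $z=1$. The map $p(x,y)=y$ is a fibration of $U$ over $B=\C\setminus\{0,1\}$, with fibers $\C\setminus\{0,1,y\}$. Let $\chi$ be the rank one local system spanned by $x^{1/5}(x-1)^{3/5}(x-y)^{3/5}$, and put
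$$N=R^1p_*\chi,\qquad L=\chi\otimes p^*N^\vee.$$
We use some classical facts on the Gauss hypergeometric local system $N$, see \cite{DM}. Since neither the three exponents nor their sum are integers, $N$ is irreducible of rank two and $N^\vee=R^1p_*\chi^\vee$. Since no two of the exponents have an integral sum, each local monodromy of $N$ has two distinct eigenvalues. So $L$ is irreducible, and its monodromy about each line is semisimple.

\begin{prop}\label{proprank2}
One has $\dim H^1(U,L)=1$ and $\ZZ(L)=\ZZ(L^\vee)=0$.
\end{prop}

\proof
As $p_*L=0$, the Leray spectral sequence gives
$$H^1(U,L)=H^0(B,N\otimes N^\vee)=\C\cdot\mathrm{id}.$$
Let $\eta\in\ZZ(L)$ have class $\kappa\cdot\mathrm{id}$. For small $y>0$, let $\gamma_y$ be a Pochhammer loop around $0$ and $y$ in the fiber, obtained from a fixed loop by the homothety of ratio $y$. Integration over $\gamma_y$ is a flat section of $N^\vee$. It is nonzero, since the integral of $x^{-1/5}(x-1)^{-3/5}(x-y)^{-3/5}\dd x$ is asymptotic to a nonzero multiple of $y^{1/5}$, by Euler's beta integral. The vector $\int_{\gamma_y}\eta\in N_y^\vee$ is $\kappa$ times this section. So its coordinates in a flat basis do not depend on $y$.

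Near the origin, $L$ is a sum of two local systems of rank one. By Hartogs' theorem, the corresponding components of $\eta$ are
$$x^{-1/5}(x-y)^{-3/5}y^{-a}(G\,\dd x+H\,\dd y),\qquad0\prec a\preceq1,$$
with $G,H$ holomorphic at the origin. As these forms are closed and $a\ne0$, the function $G$ is divisible by $y$. Their integrals over $\gamma_y$ are therefore $O(y^{2-4/5-\operatorname{Re}a})=O(y^{1/5})$. Hence $\kappa=0$, and $\eta$ is exact. The same argument applies to $L^\vee$ at the point $(1,1)$, because the exponents of $\chi^\vee$ along $x=1$ and $x=y$ are both $2/5$, again with sum $4/5$.

It remains to show that an exact form $\eta=\nabla\sigma$ in $\ZZ(L)$ or $\ZZ(L^\vee)$ is zero. On a generic line $\ell$, let $\E$ be the extension with local frames $y^{1-a_\nu}e_\nu$, in the notation of \eqref{shape}. Integrating \eqref{shape} shows that $\sigma|_\ell$ is a section of $\E$. The degree of $\E$ is minus the sum of the numbers $1-a_\nu$ over the six punctures, and these numbers have nonnegative real parts. The lines $x=0$, $x=1$, $x=y$ contribute $16/5$ for $L$ and $14/5$ for $L^\vee$. So $\deg\E\le-3$.

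Suppose that $\sigma|_\ell\ne0$. It spans a line subbundle $\E_0$ of degree at least $0$. The residues at the three punctures just considered are scalar. Hence the connection induces a linear map $\E_0\to(\E/\E_0)\otimes\Omega^1_\ell(D_0)$, where $D_0$ consists of the three other punctures. The target has negative degree, so $\E_0$ is preserved by the connection. This contradicts the irreducibility of the local system on $\ell^*$. Thus $\sigma=0$.
\endproof

\subsection{The next cohomology group}

The codimension hypothesis in Theorem \ref{thmC} is needed. For $f=x_0x_1x_2$ in $\PP^3$ and $c=q=3$, the right hand side of (1) is at least $2$, since $\dd x_0\wedge\dd x_1\wedge\dd x_2$ is a nonzero element of $H^3_{f,3}$. However, $\dim H^2(F,\C)=1$. The next example shows that the pole order filtration on this group cannot be recovered from a generic section either.

\begin{prop}\label{propstrict}
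Let $f=g(x_0,x_1)h(x_2,x_3)$, where $g$ and $h$ are reduced binary forms of degrees $4$ and $6$. Let $H\subset\C^4$ be a generic hyperplane through the origin. Then the injective map $H^2(F,\C)\to H^2(F\cap H,\C)$ is not strictly compatible with the pole order filtration.
\end{prop}

\proof
We identify $H^2(F,\C)_{-1}$ with the cohomology of $U$ twisted by $\sqrt f$. Then $P^2$ consists of the classes of the closed forms $\eta/\sqrt f$ with $\eta\in\Omega^2_5$ and $\Delta\eta=0$, see \cite[Section 3]{DS}.

After linear changes in $(x_0,x_1)$ and in $(x_2,x_3)$, we have $H:x_1=x_3$, and $g(x)=g(x,1)$, $h(y)=h(y,1)$ have degrees $4$ and $6$. The functions $x=x_0/x_1$ and $y=x_2/x_3$ map $U$ to $B_1=\PP^1\setminus\{g=0\}$ and $B_2=\PP^1\setminus\{h=0\}$. Put
$$\xi=\frac{(x^2+ax)\,\dd x}{\sqrt{g(x)}},\qquad\zeta=\frac{\dd y}{\sqrt{h(y)}},$$
where $a$ is chosen so that $\xi$ has no residue at infinity. Near infinity $\xi=\dd\varphi$, where $\varphi$ has a simple pole, and $\zeta$ has a simple zero. Let $\psi$ be a cut-off function on $B_1$ with small support, equal to $1$ near infinity. Then $\xi_0=\xi-\dd(\psi\varphi)$ is a smooth closed twisted form on $B_1$. We obtain a class $v=[\xi_0\wedge\zeta]\in H^2(F,\C)_{-1}$.

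On $U\cap\PP(H)$, both $1/x$ and $1/y$ are local equations of the line $x_1=0$. So $\psi\varphi\zeta$ is smooth there, and $v$ restricts to the class of
$$\xi\wedge\zeta=\frac{(x^2+ax)\,\dd x\wedge\dd y}{\sqrt{g(x)h(y)}}.$$
The numerator has degree $2=5-3$, so this class lies in $P^2H^2(F\cap H,\C)$.

Suppose that $v=[\eta/\sqrt f]$ with $\eta\in\Omega_5^2$ as above. The circle acts by multiplication on $(x_0,x_1)$, with weight $2$ on $\sqrt f$, and trivially on cohomology. By averaging, we may assume that $\eta$ has degree $2$ in $x_0,x_1,\dd x_0,\dd x_1$. Pull back by $(x,y)\mapsto(x:1:y:1)$ to the product of the affine parts of $B_1$ and $B_2$. We get
$$[\xi]\otimes[\zeta]=\left[\frac{G(x,y)\,\dd x\wedge\dd y}{\sqrt{g(x)h(y)}}\right]$$
for a polynomial $G$ of degree at most $1$ in $x$.

An exact form $Q(x)\dd x/\sqrt g$, with $Q$ a nonzero polynomial, equals $\dd(R\sqrt g)$ for a polynomial $R$, and then $\deg Q=\deg R+3$. Hence the classes of $\dd x/\sqrt g$, $x\,\dd x/\sqrt g$ and $\xi$ are linearly independent. In the same way $[\zeta]\ne0$. The last displayed equality then contradicts the K\"unneth formula. So $v\notin P^2H^2(F,\C)$.
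\endproof

\end{document}
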